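\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\none}{\boldsymbol\infty}
\DeclareMathOperator{\TM}{TM}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Arg}{Arg}
\numberwithin{equation}{section}

\title{Identification and Minimax Estimation of Staggered Difference-in-Differences with an Unknown Network}
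\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks whether the total effect of a staggered policy can be learned when the network is unobserved, no exposure mapping is available, the time trend is unrestricted, and every comparison unit may be exposed.
We show that it can, because staggering makes spillovers reach different comparison units at different dates.
Under parallel trends and weakly dependent errors, a chain of trimmed means recovers the counterfactual trend.
Suppose that adoption is spread over $T$ dates, that spillovers are immediate, and that those of each adopter outside its $k$ most affected units sum to at most $b(k)$.
Apart from ordinary sampling error, the minimax error is of order $\min_k\{\sigma k^{3/2}/\sqrt T+b(k)\}$, where $\sigma$ is the error scale, whenever this quantity is small relative to $\sigma T$.
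The estimator attains this rate without knowing $b$.
If each adoption affects $d$ unknown units and its effects settle within $\ell$ dates, uniformly consistent estimation is possible if and only if $d^3=o(T)$ and $d\ell=o(T)$.
With Gaussian errors and $n\ge T^2$ comparison units, the minimax rate has $T\log n$ in place of $T$.
\end{abstract}

\section{Introduction}

Staggered difference-in-differences (DID) measures the effect of a policy by subtracting the trend of comparison units from the outcome change of adopters.
Spillovers contaminate that trend.
The usual remedy is to specify an exposure mapping and to rely on the comparison units that it declares unexposed.
This remedy needs network data, a correct mapping, and units that remain unexposed throughout the rollout.

The analysis of Community Health Centers in \citet{tagawa} shows why these requirements matter.
The estimated total effect on mortality changes with the radius that defines exposure, and many counties without a center are eventually exposed.
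A researcher who cannot defend a radius would like to estimate the effect without one.
With a single adoption date, parallel trends does not allow this.
It identifies only the effect on adopters minus the spillover on comparison units \citep{mealli}.

We show that staggered adoption changes the answer.
The spillover on a comparison unit moves when a unit that influences it adopts, and different comparison units are influenced by different adopters.
Over a short window, only a minority of them are therefore in transition, even if all are exposed.
The common trend moves all of them at once.
A robust average of outcome changes isolates the trend in each window, and the windows can be chained back to the baseline.
The method never determines who is exposed or to whom.

Our first result is a finite-sample error bound for this estimator that holds for arbitrary potential outcomes under the policy.
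Interference enters through one quantity, the total influence of adopters outside their $k$ most affected units and their first $\ell$ dates.
The parameter $k$ can be selected from the data at the cost of a constant factor.
Effects on the adopters themselves are unrestricted.

Our main result shows that the bound has the best possible order.
It gives the minimax rate for an arbitrary decay profile of immediate spillovers.
For example, any polynomial decay that makes spillovers summable yields a polynomial rate in the number $T$ of adoption dates, although the distances are unobserved.
When each adopter affects $d$ units, the cost of not knowing the network is $\sigma d^{3/2}/\sqrt T$.
To see where this comes from, note that a comparison unit is undisturbed for about $T/d$ dates at a time.
A shift smaller than $\sigma\sqrt{d/T}$ is lost in its noise, and $d$ such shifts accumulate.
We also find the exact cost of spillovers that build up gradually and the exact gain from Gaussian errors, which is a factor of $\sqrt{\log n}$.

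The results rest on assumptions that methods with a known mapping do not need.
Spillovers must settle quickly relative to the length of the rollout, and errors must be weakly dependent over time.
Without restrictions on the shape of the error distribution, consistency also requires many adoption dates.
The lower bounds show that the first and third requirements cannot be removed in our model.
The paper is theoretical, and we have not optimized its constants.

\subsection*{Related literature}

\citet{butts}, \citet{fiorini}, \citet{xu}, and \citet{tagawa} identify DID effects under interference using an exposure mapping in the sense of \citet{aronow} or a known set of unaffected units.
\citet{leung} and \citet{sato} relax the role of the mapping but observe the network.
We study the total effect of \citet{tagawa} under the counterfactual in which nobody adopts, which is the one used in that paper's simulations and application.

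Under unknown interference, \citet{mealli} and \citet{wei} bound effects by restricting the trend or the sign and size of spillovers, and \citet{celli} consider forecasts of the counterfactual outcome.
\citet{cortez} use a randomized rollout in place of network data, with potential outcomes that have no time trend.
Our trend is an arbitrary sequence, and adoption need not be randomized.

The closest approach is that of \citet{he}, who treat spillovers as outliers in a robust regression.
They allow a factor model for untreated outcomes, which is more general than parallel trends.
They require a majority of units to be unaffected or, with many units, a vanishing average spillover outside a vanishing fraction of units.
We place approximate sparsity on the \emph{changes} in spillovers, so every comparison unit may end the rollout with a large spillover.
Comparisons with units whose observed treatment does not change appear in \citet{dcdh}.
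A common signal with series-specific shifts also underlies the correction of climate records \citep{caussinus}.
We know of no earlier minimax theory for the total effect in staggered DID with an unobserved network and an unrestricted trend.

Several tools are borrowed.
Trimmed means under contamination are analyzed by \citet{lugosi}, and our rule for selecting $k$ is that of \citet{lepski}.
\citet{jincai}, \citet{caijin}, \citet{kotekal}, and \citet{diakonikolas} use characteristic functions to estimate one location when some observations have shifted means, and the last three prove lower bounds by matching low frequencies.
The factor $\sqrt{\log n}$ is familiar from that work.
Our Gaussian lower bound must match the laws of entire outcome paths, whose dimension grows, subject to a constraint on each adopter.

Section~\ref{sec:setup} defines the effects and the reach of an adoption.
Sections~\ref{sec:id}--\ref{sec:inf} treat identification, estimation, and inference.
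The appendices contain the proofs.

\section{Setup}\label{sec:setup}

\subsection{Framework}

Units $i=1,\dots,N$ are observed at dates $t=0,\dots,T$.
Unit $i$ adopts at $G_i\in\{1,\dots,T\}\cup\{\infty\}$, and the analysis is conditional on $\mathbf G=(G_1,\dots,G_N)$.
Cohort $g\le T$ has $N_g$ members, and $\bar N=\max_{g\le T}N_g\ge1$.
The comparison group is $\CC=\{i:G_i=\infty\}$, with $n=|\CC|$.
The potential outcome $Y_{it}(\mathbf g)$ is indexed by the adoption dates of all units, and $\none$ is the profile in which nobody adopts.
The data consist of outcomes and adoption dates only.

\begin{assumption}[Consistency and common baseline]\label{a:base}
The observed outcome is $Y_{it}=Y_{it}(\mathbf G)$, and $Y_{i0}(\mathbf g)$ does not depend on $\mathbf g$.
\end{assumption}

We write $\Delta y_t=y_t-y_{t-1}$ and use $\bar y_{A,t}$ for the average of $y_{it}$ over a set $A$ of units.

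\subsection{Policy effects}

The effect of the rollout on unit $i$, and its average over a nonempty set $A$, are
\[
\theta_{it}=Y_{it}(\mathbf G)-Y_{it}(\none),\qquad \tau_A(t)=\bar\theta_{A,t}.
\]
If $A$ is cohort $g$, then $\tau_A(t)$ is the total effect at event time $t-g$.
If $A=\CC$, it is the spillover effect on units that never adopt.
Neither definition involves an exposure mapping.

\subsection{The reach of an adoption}

Order the adopters by date, breaking ties in any fixed way.
For an adopter $j$, let $\mathbf G^{j}$ retain the dates of $j$ and its predecessors and set all other dates to $\infty$.
Let $\mathbf G^{j-}$ set the date of $j$ to $\infty$ as well.
Define
\[
\theta_{ijt}=Y_{it}(\mathbf G^{j})-Y_{it}(\mathbf G^{j-}),\qquad \delta_{ijt}=\theta_{ijt}-\theta_{ij,t-1}.
\]
These contributions telescope, so $\Delta\theta_{it}=\sum_j\delta_{ijt}$ without any assumption of additivity.
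For integers $k,\ell\ge1$, let
\begin{equation}\label{eq:reach}
b_j(k,\ell)=\min_{S\subseteq\CC,\ |S|\le k}\ \sum_{\substack{i\in\CC,\ 1\le t\le T\\ (i,t)\notin S\times[G_j,G_j+\ell)}}|\delta_{ijt}|,
\qquad
B(k,\ell)=\frac1n\sum_{j:\,G_j<\infty}b_j(k,\ell).
\end{equation}
Thus $b_j(k,\ell)$ is the influence of $j$ that remains after we set aside its first $\ell$ dates on its $k$ most affected comparison units.
The part set aside may have any size and sign.

\begin{example}[Unknown exposure mapping]\label{ex:map}
For $i\in\CC$, let $Y_{it}(\mathbf g)=Y_{it}(\none)+f_i(\mathbf D_t,\dots,\mathbf D_{t-\ell+1})$, where $\mathbf D_t=(\1\{g_j\le t\})_{j\le N}$ and $f_i$ is any function that vanishes at zero.
Suppose each adopter enters $f_i$ for at most $d$ comparison units.
Then $b_j(d,\ell)=0$.
This covers exposure defined by the presence, number, or distance of adopters within an unknown radius, with effects that differ across units but not across calendar time.
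\end{example}

\begin{example}[Decay in an unobserved geometry]\label{ex:decay}
Take $\ell=1$ and allow $f_i$ to depend on all units.
Suppose that switching $j$ changes $f_i$ by at most $C(1+\operatorname{dist}(i,j))^{-\gamma}$, and that a ball of radius $r$ contains at most $C(1+r)^{D}$ units, where $\gamma>D$.
The $q$th largest influence of $j$ is then $O(q^{-\gamma/D})$.
Hence $b_j(k,1)=O(k^{-\beta})$ with $\beta=\gamma/D-1$.
\end{example}

\section{Identification}\label{sec:id}

\subsection{Conventional DID under unknown spillovers}

\begin{assumption}[Parallel trends without the policy]\label{a:pt}
$Y_{it}(\none)=\eta_i+\lambda_t+\varepsilon_{it}$, where $\E[\varepsilon_{it}]=0$, $\lambda_0=0$, and $\lambda_1,\dots,\lambda_T$ are unrestricted constants.
\end{assumption}

Discrete covariates can be accommodated by working within their cells.
Assumptions~\ref{a:base} and \ref{a:pt} give
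\begin{equation}\label{eq:account}
\bar Y_{A,t}-\bar Y_{A,0}=\tau_A(t)+\lambda_t+\bar\varepsilon_{A,t}-\bar\varepsilon_{A,0}.
\end{equation}
Learning $\tau_A(t)$ therefore amounts to learning $\lambda_t$.
Conventional DID subtracts the observed change in $\CC$ and so estimates $\tau_A(t)-\tau_\CC(t)$.
Our benchmark is the infeasible DID that observes the comparison group without the policy:
\begin{equation}\label{eq:oracle}
\widetilde\tau_A(t)=\bar Y_{A,t}-\bar Y_{A,0}-\{\bar Y_{\CC,t}(\none)-\bar Y_{\CC,0}\}
=\tau_A(t)+(\bar\varepsilon_{A,t}-\bar\varepsilon_{A,0})-(\bar\varepsilon_{\CC,t}-\bar\varepsilon_{\CC,0}).
\end{equation}

\subsection{Identification from staggering}

The next proposition isolates the role of staggering with a fixed number of dates.
Its probabilities refer to a unit drawn at random from the comparison population.

\begin{prop}[Trend identification]\label{p:id}
Suppose Assumptions~\ref{a:base} and \ref{a:pt} hold.
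For each $t\ge1$, suppose that $\Delta\varepsilon_{it}$ is independent of $\Delta\theta_{it}$, is symmetric, and has a characteristic function without zeros.
If $\Pr(\Delta\theta_{it}\ne0)<1/2$ for each $t$, then
\[
\lambda_t=\sum_{s=1}^t\ \lim_{u\to\infty}\frac1u\arg\E[e^{\ii u\Delta Y_{is}}],
\]
where the argument is continuous in $u$ and vanishes at $u=0$.
Identification can fail if the probability equals $1/2$.
\end{prop}

\begin{proof}
See Appendix~\ref{app:id}.
\end{proof}

The proposition applies the majority condition of \citet{kotekal} date by date, and it removes a symmetric error through the phase as in \citet{delaigle}.
It does not need unexposed units at the target date.
For example, the total effect is identified if exposure is binary, has a stable effect, and reaches a new third of the comparison group at each of three dates.
The remaining results drop symmetry and measure how well the effect can be estimated.

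\section{Estimation}\label{sec:est}

\subsection{Chained trimmed means}\label{sec:chain}

Fix a target date $t\ge1$ and a settling time $\ell$.
For $k\ge1$, let $\rho=\rho_k=k\bar N/n$.
This bounds the share of comparison units that one cohort can reach if each member reaches $k$ of them.
Let $\mathcal K$ be the set of $k\in\{1,2,4,\dots\}$ with $\rho_k\ell\le1/32$, and suppose it is nonempty.
For $k\in\mathcal K$, set $h=\lfloor1/(32\rho)\rfloor$.

We divide $\{0,\dots,t\}$ into consecutive blocks $I_0,\dots,I_M$ that shrink toward both ends.
Let $h_0$ be the largest power of two with $h_0\le h$ and $4h_0-2\le t+1$.
Place blocks of lengths $1,2,4,\dots,h_0$ starting from date $0$, and place their mirror image ending at date $t$.
If at least $h_0$ dates remain, cut them into middle blocks with lengths in $[h_0,2h_0)$.
Otherwise add them to the left block of length $h_0$.
Then $I_0=\{0\}$ and $I_M=\{t\}$.
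For $m=1,\dots,M$, define
\[
X_{im}=\frac1{|I_m|}\sum_{s\in I_m}Y_{is}-\frac1{|I_{m-1}|}\sum_{s\in I_{m-1}}Y_{is},\qquad
h_m=|I_{m-1}|+|I_m|,\qquad r_m=k\bar N(h_m+\ell-1).
\]
Because $h_m\le4h$, we have $\rho h_m\le1/8$ and $r_m\le n/4$.
Let $\TM_r$ denote the mean after deleting the $r$ smallest and the $r$ largest values.
The estimators are
\begin{equation}\label{eq:est}
\widehat\lambda_t^{\,k}=\sum_{m=1}^M\TM_{r_m}\{X_{im}:i\in\CC\},\qquad
\widehat\tau_A^{\,k}(t)=\bar Y_{A,t}-\bar Y_{A,0}-\widehat\lambda_t^{\,k}.
\end{equation}
Without trimming, the sum telescopes and \eqref{eq:est} is conventional DID.

\subsection{Error bound and choice of the reach}

\begin{assumption}[Weak dependence]\label{a:dep}
There are constants $p>2$, $\sigma>0$, and $\kappa\ge1$ such that:
\begin{enumerate}
\item[(i)] $(\E|\sum_tv_t\varepsilon_{it}|^p)^{1/p}\le\sigma\|v\|_2$ for every unit $i$ and every $v\in\mathbb R^{T+1}$.
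\item[(ii)] $\Var\{\sum_if_i(\varepsilon_i)\}\le\kappa\sum_i\Var\{f_i(\varepsilon_i)\}$ for all square-integrable functions $f_i$ of the paths $\varepsilon_i=(\varepsilon_{i0},\dots,\varepsilon_{iT})$.
\end{enumerate}
\end{assumption}

Part (i) holds for martingale differences with bounded $p$th moments and for absolutely summable moving averages of them.
For fixed $\sigma$ and growing $T$, it excludes unit roots.
Part (ii) holds if the paths have a dependency graph of degree at most $\kappa-1$, and that graph need not be known.
The errors may be skewed and heteroskedastic.
Define
\[
V(k)=\sigma\{T\rho_k^{3/2}+\rho_k^{1/2}+(\rho_k\ell)^{1-1/p}\}.
\]

\begin{theorem}[Error bound and adaptation]\label{t:upper}
Suppose Assumptions~\ref{a:base}, \ref{a:pt}, and \ref{a:dep} hold, and fix $\alpha\in(0,1)$.
There is a constant $C_1$, depending only on $(p,\kappa,\alpha)$, such that with probability at least $1-\alpha/(2\bar N)$,
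\begin{equation}\label{eq:upper}
|\widehat\tau_A^{\,k}(t)-\widetilde\tau_A(t)|\le C_1V(k)+2B(k,\ell)\quad\text{for all }k\in\mathcal K\text{ and all }A.
\end{equation}
Let $\widehat k$ be the smallest $k\in\mathcal K$ such that $|\widehat\lambda_t^{\,k}-\widehat\lambda_t^{\,k'}|\le4C_1V(k')$ for all $k'\in\mathcal K$ with $k'\ge k$.
On the same event, $\widehat\tau_A(t)\equiv\widehat\tau_A^{\,\widehat k}(t)$ satisfies
\begin{equation}\label{eq:adapt}
|\widehat\tau_A(t)-\widetilde\tau_A(t)|\le16\min_{k\in\mathcal K}\{C_1V(k)+2B(k,\ell)\}.
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:est}.
\end{proof}

The theorem makes no assumption on interference.
The effects may be nonlinear, random, and dependent on the errors.
The adaptive estimator uses $\ell$ and the constants in Assumption~\ref{a:dep}, but it does not use $B$.

\begin{remark}
The proof does not use that comparison units are untreated.
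The group $\CC$ may be any prespecified set of units, with own adoption counted among the contributions in \eqref{eq:reach}.
The theorem thus covers rollouts in which every unit adopts.
\end{remark}

\section{Inference}\label{sec:inf}

\subsection{Confidence intervals}

\begin{cor}[Coverage and equivalence to the infeasible DID]\label{c:ci}
Suppose the conditions of Theorem~\ref{t:upper} hold.
\begin{enumerate}
\item[(i)] If $B(k,\ell)\le\bar B$ for a given $k\in\mathcal K$, then the interval
\[
\Big[\widehat\tau_A^{\,k}(t)\pm\big\{C_1V(k)+2\bar B+2\sigma\sqrt{\kappa/\alpha}\,(|A|^{-1/2}+n^{-1/2})\big\}\Big]
\]
contains $\tau_A(t)$ with probability at least $1-\alpha$.
\item[(ii)] If $\bar N\to\infty$ and $\min_{k\in\mathcal K}\{V(k)+B(k,\ell)\}=o_p(|A|^{-1/2})$, then $\sqrt{|A|}\{\widehat\tau_A(t)-\widetilde\tau_A(t)\}=o_p(1)$.
\end{enumerate}
\end{cor}

\begin{proof}
See Appendix~\ref{app:inf}.
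\end{proof}

Under part (ii), any normal limit of $\sqrt{|A|}\{\widetilde\tau_A(t)-\tau_A(t)\}$ carries over to $\widehat\tau_A(t)$.
Consider one cohort in Example~\ref{ex:map}, with growing cohorts of size about $n/T$ and bounded $d$ and $\ell$.
The condition then holds if $T/\sqrt n\to\infty$.
In this case the unknown spillovers have no first-order cost.

\subsection{Minimax rates}

\begin{assumption}[Balanced rollout]\label{a:bal}
There are constants $c_0>0$ and $C_0\ge1$ such that $c_0n/T\le N_g\le C_0n/T$ and $N_g\ge\log_2(20T)$ for $g=1,\dots,T$.
\end{assumption}

A \emph{profile} is any nonincreasing function $b:\{1,2,\dots\}\to[0,\infty]$.
For $\ell\le T$, let $\PP(b,\ell)$ be the class of models that satisfy Assumptions~\ref{a:base}, \ref{a:pt}, and \ref{a:dep} and have nonrandom contributions with
\[
\delta_{ijt}=0\ \text{ for }i\in\CC,\ t\notin[G_j,G_j+\ell),\qquad b_j(k,\ell)\le b(k)\ \text{ for all }j\text{ and }k\ge1.
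\]
The profile $b^{(d)}$ equals $\infty$ for $k<d$ and $0$ for $k\ge d$.
It describes networks in which an adopter affects at most $d$ comparison units.
The class $\PP_{\rm G}(b)$ is defined like $\PP(b,1)$, with Assumption~\ref{a:dep} replaced by the requirement that the paths $\varepsilon_i$ be independent $\mathcal N(0,\Sigma)$ for a common unknown $\Sigma\preceq\sigma^2I$.

Let $A$ be any nonempty set of adopters.
The minimax error is
\[
\mathcal R(\PP)=\inf\Big\{r:\text{ some estimator }\widehat\tau\text{ has }\sup_{P\in\PP}P\big(|\widehat\tau-\tau_A(T)|>r\big)\le\tfrac1{10}\Big\}.
\]
It is also the smallest half-length of a fixed-length interval with 90 percent coverage over $\PP$.
For $L\ge1$, define the effective degree of a profile by
\[
k_*(L)=\min\big\{k\ge1:\ b(k)\le\sigma k^{3/2}/\sqrt{TL}\big\}.
\]
Because $b$ is nonincreasing, $\sigma k_*(L)^{3/2}/\sqrt{TL}$ is within a factor of three of $\min_{k\ge1}\{\sigma k^{3/2}/\sqrt{TL}+b(k)\}$.
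The symbol $\asymp$ denotes bounds in both directions with constants that depend only on $(p,\kappa,c_0,C_0)$.

\begin{theorem}[Minimax rates]\label{t:minimax}
Suppose Assumption~\ref{a:bal} holds, and let $c_1=1/(64C_0)$.
\begin{enumerate}
\item[(i)] For every profile $b$ with $k_*(1)\le c_1T$,
\[
\mathcal R\{\PP(b,1)\}\asymp\frac{\sigma}{\sqrt{|A|}}+\frac{\sigma\,k_*(1)^{3/2}}{\sqrt T}.
\]
\item[(ii)] For all $d,\ell\ge1$ with $d\ell\le c_1T$,
\[
\mathcal R\{\PP(b^{(d)},\ell)\}\asymp\frac{\sigma}{\sqrt{|A|}}+\frac{\sigma d^{3/2}}{\sqrt T}+\sigma\Big(\frac{d\ell}{T}\Big)^{1-1/p}.
\]
\item[(iii)] Suppose $T\le\sqrt n$ and $n\ge n_0(c_0,C_0)$. For every profile $b$ with $k_*(\log n)\le c_1T$,
\[
\mathcal R\{\PP_{\rm G}(b)\}\asymp\frac{\sigma}{\sqrt{|A|}}+\frac{\sigma\,k_*(\log n)^{3/2}}{\sqrt{T\log n}}.
\]
\end{enumerate}
The estimator $\widehat\tau_A(T)$ with $\alpha=1/10$ attains the rates in (i) and (ii) without knowledge of $b$ or $d$.
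If the conditions involving $c_1$ are dropped, the lower bounds remain valid with $k_*$, $d$, and $d\ell$ each capped at $T$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:inf}.
\end{proof}

In Example~\ref{ex:decay}, the second term in part (i) is of order $T^{-\beta/(2\beta+3)}$.
The lower bounds use only additive spillovers, so assuming additivity would not improve the rates.
In parts (i) and (ii), the terms beyond sampling error come from two hypotheses that generate exactly the same law of the data.
They do not shrink as units are added.
In part (iii), the lower bound holds even if the errors are known to be independent over time.
The upper bound in that part gives consistency with a fixed number of dates when $d\le c_1T$.

\begin{cor}[When the total effect can be learned]\label{c:iff}
Suppose Assumption~\ref{a:bal} holds, $T\to\infty$, $|A|\to\infty$, and $(\sigma,p,\kappa,c_0,C_0)$ are fixed.
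\begin{enumerate}
\item[(i)] An estimator of $\tau_A(T)$ that is uniformly consistent over $\PP(b^{(d)},\ell)$ exists if and only if $d^3=o(T)$ and $d\ell=o(T)$.
\item[(ii)] For a fixed profile $b$, an estimator that is uniformly consistent over $\PP(b,\ell)$ exists if and only if $\lim_{k\to\infty}b(k)=0$ and $\ell=o(T)$.
\end{enumerate}
\end{cor}

\begin{proof}
See Appendix~\ref{app:inf}.
\end{proof}

A positive limit of $b$ lets each adopter spread a fixed amount of influence thinly over the whole population, as through a common price.
Such an effect cannot be separated from the trend.
Part (ii) shows that this and slow adjustment are the only two obstacles in the model.

\begin{remark}[The value of network data]
Suppose the affected sets are known in part (ii) of Theorem~\ref{t:minimax}.
Each trimmed mean can then be replaced by the mean over the units not in transition, of which there are at least $3n/4$.
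By Lemma~\ref{l:sums}, the resulting unbiased estimator of $\lambda_T$ has standard deviation at most $C\sigma(1+d^{3/2}/\sqrt T)/\sqrt n$.
The terms that persist as $n\to\infty$ are therefore due to not observing the network.
\end{remark}

\section{Conclusion}

Staggered adoption can substitute for an exposure mapping and for unexposed comparison units.
What matters is that few comparison units are in transition at the same time.
Chained trimmed means use this fact at the minimax rate and adapt to the unknown decay of spillovers.
The lower bounds show how far spillovers may reach, and how slowly they may settle, before the total effect is lost.

The results concern the total effect on any group of units.
They do not split the effect on adopters into switching and spillover components, since that split requires further information about the exposure of adopters.
Minimax rates under persistent errors and under interactive fixed effects remain open.

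\appendix

\section{Identification proofs}\label{app:id}

\begin{proof}[Proof of Proposition~\ref{p:id}]
By independence,
\[
\E[e^{\ii u\Delta Y_{is}}]=e^{\ii u\Delta\lambda_s}\,\E[e^{\ii u\Delta\theta_{is}}]\,\E[e^{\ii u\Delta\varepsilon_{is}}].
\]
The last factor is real, continuous, nonzero, and equal to one at zero, so it is positive.
The middle factor has real part at least $1-2\Pr(\Delta\theta_{is}\ne0)>0$.
The continuous argument of the product therefore differs from $u\Delta\lambda_s$ by less than $\pi/2$.
Dividing by $u$, taking the limit, and summing over $s$ gives the formula.

For the last claim, take $\Delta\lambda_s=0$ with $\Delta\theta_{is}$ uniform on $\{0,1\}$ at one date.
The same outcomes arise from $\Delta\lambda_s=1$ with $\Delta\theta_{is}$ uniform on $\{-1,0\}$.
\end{proof}

\section{Estimation details}\label{app:est}

\subsection{Two deterministic bounds}

\begin{lemma}\label{l:trim}
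Let $x_i=\mu+e_i+a_i+w_i$ for $i=1,\dots,n$, where at most $r\le n/4$ of the $a_i$ are nonzero.
For every $z\ge0$,
\[
|\TM_r(x)-\mu-\bar e|\le\frac2n\sum_i|w_i|+\frac{8rz}{n}+\frac4n\sum_i(|e_i|-z)_+ .
\]
\end{lemma}

\begin{proof}
Sorting is a contraction in the $\ell^1$ norm, and $n-2r\ge n/2$.
Removing $w$ therefore changes the trimmed mean by at most the first term.
Let $y=e+a$.
Its order statistics satisfy $e_{(q-r)}\le y_{(q)}\le e_{(q+r)}$ for $r<q\le n-r$.
Hence $\TM_r(y)$ lies between the mean of the $n-2r$ smallest $e_i$ and the mean of the $n-2r$ largest.
Each of these means equals $\bar e+(2r\bar e-\sum_{i\in S}e_i)/(n-2r)$ for a set $S$ of size $2r$.
Both $2r|\bar e|$ and $|\sum_{i\in S}e_i|$ are at most $2rz+\sum_i(|e_i|-z)_+$.
\end{proof}

Define $s_m=\sigma(|I_{m-1}|^{-1}+|I_m|^{-1})^{1/2}$.
Adjacent block lengths differ by a factor of at most four, so
\begin{equation}\label{eq:sm}
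2\sigma h_m^{-1/2}\le s_m\le\tfrac52\sigma h_m^{-1/2}.
\end{equation}

\begin{lemma}\label{l:sums}
Construct the blocks from any $\rho\in(0,1/32]$.
For $\gamma\in(1/2,1]$,
\[
\sum_ms_m\le C\sigma(1+T\rho^{3/2}),\qquad \sum_ms_m(\rho h_m)^\gamma\le C_\gamma\,\sigma(\rho^{1/2}+T\rho^{3/2}).
\]
\end{lemma}

\begin{proof}
We have $1/(64\rho)\le h\le1/(32\rho)$ and $\sum_mh_m\le2(T+1)$.
At most $4(T+1)/h$ indices have $h_m\ge h/2$.
By \eqref{eq:sm}, they contribute at most $C\sigma Th^{-3/2}\le C'\sigma T\rho^{3/2}$ to either sum.

Among the other indices, a bounded number have $h_m$ in any range $[2^q,2^{q+1})$.
This is clear for the two geometric sequences of blocks.
A pair containing a middle block has $h_m\ge2h_0$.
If $2h_0\le h$, maximality of $h_0$ gives $8h_0-2>t+1$, so there are at most three middle blocks.
These indices therefore contribute at most $C\sigma\sum_{q\ge0}2^{-q/2}$ to the first sum.
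They contribute at most $C\sigma\rho^\gamma\sum_{2^q\le h}2^{q(\gamma-1/2)}\le C_\gamma\sigma\rho^{1/2}$ to the second.
\end{proof}

\subsection{Proof of the error bound}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
\emph{Decomposition.}
Fix $k\in\mathcal K$.
For $1\le s\le t$, let $F_m(s)$ be the fraction of dates in $I_m$ that are at least $s$, and set $\psi_m=F_m-F_{m-1}$.
Then $\psi_m\ge0$, $\psi_m$ vanishes outside $I_{m-1}\cup I_m$, and $\sum_m\psi_m(s)=1$.
Also $X_{im}=\sum_s\psi_m(s)\Delta Y_{is}$.
Hence
\begin{equation}\label{eq:decomp}
X_{im}=\mu_m+e_{im}+a_{im}+w_{im},
\end{equation}
where $\mu_m=\sum_s\psi_m(s)\Delta\lambda_s$, $e_{im}=\sum_s\psi_m(s)\Delta\varepsilon_{is}$, and $a_{im}+w_{im}=\sum_{j,s}\psi_m(s)\delta_{ijs}$.
With $S_j$ a minimizer in \eqref{eq:reach}, $a_{im}$ collects the terms with $(i,s)\in S_j\times[G_j,G_j+\ell)$, and $w_{im}$ collects the rest.

The interval $[g,g+\ell)$ meets $I_{m-1}\cup I_m$ for at most $h_m+\ell-1$ cohorts $g$.
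Thus $a_{im}\ne0$ for at most $r_m$ comparison units.
Because the weights $\psi_m$ are nonnegative and sum to one,
\[
\sum_m\sum_{i\in\CC}|w_{im}|\le nB(k,\ell),\qquad
\sum_m\Big(\mu_m+\frac1n\sum_{i\in\CC}e_{im}\Big)=\lambda_t+\bar\varepsilon_{\CC,t}-\bar\varepsilon_{\CC,0}.
\]
Set $\pi_m=r_m/n$, $\gamma=1-1/p$, and $z_m=s_m\pi_m^{-1/p}$.
Lemma~\ref{l:trim} gives, for every realization,
\[
|\widehat\tau_A^{\,k}(t)-\widetilde\tau_A(t)|\le2B(k,\ell)+\xi_k,\qquad
\xi_k=\sum_m\Big\{8\pi_mz_m+\frac4n\sum_{i\in\CC}(|e_{im}|-z_m)_+\Big\}.
\]

\emph{Concentration.}
The variable $e_{im}$ is a difference of two block means of $\varepsilon_i$.
Assumption~\ref{a:dep}(i) gives $\E|e_{im}|^p\le s_m^p$, and hence
\[
\E(|e_{im}|-z_m)_+\le s_m^pz_m^{1-p}=s_m\pi_m^\gamma,\qquad
\E(|e_{im}|-z_m)_+^2\le s_m^pz_m^{2-p}=s_m^2\pi_m^{2\gamma-1}.
\]
Let $H_k=\sum_ms_m\pi_m^\gamma$.
Then $\E\xi_k\le12H_k$.
By Assumption~\ref{a:dep}(ii), the $m$th summand of $\xi_k$ has standard deviation at most $4s_m\pi_m^\gamma\sqrt{\kappa/r_m}$.
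Since $r_m\ge2k\bar N$, the triangle inequality gives $\Var(\xi_k)\le8\kappa H_k^2/(k\bar N)$.
Chebyshev's inequality and $\sum_{k\in\mathcal K}1/k\le2$ yield
\[
\Pr\big\{\xi_k>(12+6\sqrt{\kappa/\alpha})H_k\text{ for some }k\in\mathcal K\big\}\le\frac{16\alpha}{36\bar N}\le\frac{\alpha}{2\bar N}.
\]
Finally, $\pi_m^\gamma\le(\rho h_m)^\gamma+(\rho\ell)^\gamma$ and $\rho\ell\le1$.
Lemma~\ref{l:sums} gives $H_k\le C_pV(k)$.
This proves \eqref{eq:upper} with $C_1=C_p(12+6\sqrt{\kappa/\alpha})$.

\emph{Adaptation.}
Work on the event in \eqref{eq:upper}, and write $U_k=C_1V(k)$ and $B_k=2B(k,\ell)$.
The sequence $B_k$ is nonincreasing, and $U_k\le U_{2k}\le3U_k$.
Let $k^\circ$ be the smallest $k\in\mathcal K$ with $B_k\le U_k$, or $\max\mathcal K$ if there is none.
In the first case, $|\widehat\lambda_t^{\,k^\circ}-\widehat\lambda_t^{\,k'}|\le2U_{k^\circ}+2U_{k'}\le4U_{k'}$ for $k'\ge k^\circ$.
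In both cases $\widehat k\le k^\circ$, so
\[
|\widehat\tau_A(t)-\widetilde\tau_A(t)|\le4U_{k^\circ}+U_{k^\circ}+B_{k^\circ}.
\]
For $k\ge k^\circ$, the right side is at most $6(U_k+B_k)$.
For $k<k^\circ$, we have $B_k\ge B_{k^\circ/2}>U_{k^\circ/2}\ge U_{k^\circ}/3$ and $B_k\ge B_{k^\circ}$, so it is at most $16B_k$.
This proves \eqref{eq:adapt}.
\end{proof}

\section{Inference details and proofs}\label{app:inf}

\subsection{Upper bounds under moment conditions}

\begin{proof}[Proof of Corollary~\ref{c:ci}]
By \eqref{eq:oracle} and Assumption~\ref{a:dep}, $\widetilde\tau_A(t)-\tau_A(t)$ has mean zero and standard deviation at most $\sigma\sqrt{2\kappa}(|A|^{-1/2}+n^{-1/2})$.
Chebyshev's inequality at level $\alpha/2$ and \eqref{eq:upper} give part (i).
Part (ii) follows from \eqref{eq:adapt}.
\end{proof}

From here on, Assumption~\ref{a:bal} is in force.
It implies $|A|\le C_0n$, $N\le(1+C_0)n$, and $\rho_k\le C_0k/T$.
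For $k\in\mathcal K$, every model in $\PP(b,\ell)$ therefore satisfies
\begin{equation}\label{eq:VB}
V(k)\le C\sigma\{k^{3/2}T^{-1/2}+(k\ell/T)^{1-1/p}\},\qquad B(k,\ell)\le C_0b(k).
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:minimax}(i) and (ii)]
The condition involving $c_1$ ensures that $\mathcal K$ contains a power of two in $[k_*(1),2k_*(1))$ in part (i), and in $[d,2d)$ in part (ii).
Insert this $k$ and \eqref{eq:VB} into \eqref{eq:adapt}, and add the error of $\widetilde\tau_A(T)$ as in the preceding proof.
In part (i), also use $(k/T)^{1-1/p}\le(k/T)^{1/2}$ and $b(k)\le\sigma k_*(1)^{3/2}/\sqrt T$.
\end{proof}

\subsection{Reduction for the lower bounds}

\begin{lemma}\label{l:reduce}
Let $\PP$ be one of the classes in Theorem~\ref{t:minimax}.
\begin{enumerate}
\item[(a)] $\mathcal R(\PP)\ge c\sigma/\sqrt{|A|}$.
\item[(b)] Let $\Pi_0$ and $\Pi_1$ be priors over models that satisfy Assumptions~\ref{a:base} and \ref{a:pt} and have independent error paths with covariance at most $\sigma^2I$.
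Suppose that $\lambda_T$ equals $0$ under $\Pi_0$ and a constant $\Lambda>0$ under $\Pi_1$, that each prior gives $\PP$ probability at least $19/20$, and that the two marginal laws of the data are within $1/10$ in total variation.
Then $\mathcal R(\PP)\ge c\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take no spillovers and independent normal errors with standard deviation $\sigma'=\sigma/\|\mathcal N(0,1)\|_p$.
Let own adoption affect only the units in $A$ at date $T$, by either $0$ or $\sigma'/\sqrt{|A|}$.
Both models lie in $\PP$.
Their total variation distance is $2\Phi(1/2)-1<0.4$.
An estimator with error below half the gap with probability $0.9$ under both would force a distance of at least $0.8$.

For (b), let $\widehat\tau$ have error at most $r$ with probability at least $0.9$ throughout $\PP$.
By \eqref{eq:account} and Chebyshev's inequality, $\bar Y_{A,T}-\bar Y_{A,0}-\widehat\tau$ is within $r+7\sigma/\sqrt{|A|}$ of $\lambda_T$ with probability at least $0.9-1/20-2/49>0.8$ under each marginal law.
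If $\Lambda>2r+14\sigma/\sqrt{|A|}$, the two laws would be at distance at least $0.6$.
Hence $\Lambda\le2r+14\sigma/\sqrt{|A|}$, which is at most $Cr$ by (a).
\end{proof}

Each prior below draws jumps $J_{it}=\Delta\theta_{it}$ for all $N$ units and assigns every nonzero jump to an adopter $j=j(i,t)$ with $G_j\le t<G_j+\ell$.
The potential outcomes are
\[
Y_{is}(\mathbf g)=\lambda_s+\varepsilon_{is}+\sum_{t:\,J_{it}\ne0}J_{it}\,\1\{s-g_{j(i,t)}\ge t-G_{j(i,t)}\}.
\]
Then $\delta_{ijt}=J_{it}\1\{j=j(i,t)\}$, and the observed data do not depend on the assignment.

Given $b$ and $L$, set $K=\max\{1,\min(k_*(L)-1,T)\}$, so that $\min\{k_*(L),T\}/2\le K\le T$.
For $\ell=1$, the restrictions $b_j(k,1)\le b(k)$ hold under the following condition:
\begin{equation}\label{eq:adm}
\begin{gathered}
\text{each adopter has at most $K$ jumps, and their absolute sizes,}\\
\text{excluding the largest, sum to at most }\sigma K^{3/2}/\sqrt{TL}.
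\end{gathered}
\end{equation}
Indeed, $b_j(k,1)=0$ for $k\ge K$.
If $1\le k<K$, then $K<k_*(L)$, and so $b(k)\ge b(K)>\sigma K^{3/2}/\sqrt{TL}$.

In the next two subsections, $C_2\ge\max\{1,6(1+C_0)/c_0\}$ is a sufficiently large constant, and $h$ denotes $\lceil C_2T/K\rceil$.
Thus $C_2T/K\le h\le2C_2T/K$.

\subsection{Lower bounds under moment conditions}

We use the Chernoff bound $\Pr(X\ge x)\le(e\E X/x)^x\le2^{-x}$, valid for binomial $X$ and $x\ge6\E X$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:minimax}(i) and (ii)]
Take $L=1$ and $a=\sigma/(C_2\sqrt h)$.
Divide the positive integers into consecutive blocks of length $h$.
Under $\Pi_0$, set $\lambda=0$ and $\varepsilon=0$.
Each unit jumps by $a$ at one uniformly drawn date in each block, independently across units and blocks.
Dates after $T$ are discarded.

The number of jumps at date $t$ is binomial with mean $N/h\le KN_t/6$.
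It exceeds $KN_t$ with probability at most $2^{-N_t}\le1/(20T)$.
With probability at least $19/20$, the jumps at every date $t$ can therefore be assigned to cohort $t$ with at most $K$ per adopter.
Since $Ka\le\sigma K^{3/2}/\sqrt T$, condition \eqref{eq:adm} then holds.

Let $\Pi_1$ be the single model with no effects, trend $\lambda_t=at/h$, and independent error paths distributed as $(\theta_{it}-at/h)_{t\le T}$ is under $\Pi_0$.
The two marginal laws of the data coincide.
The error path is a sum of independent centered processes, one for each block $I$, that vanish outside $I$ and are bounded by $a$.
Hence $\sum_tv_t\varepsilon_{it}$ is a sum of independent centered variables bounded by $a\sqrt h\,(\sum_{t\in I}v_t^2)^{1/2}$.
By Hoeffding's inequality, its $L^p$ norm is at most $C_pa\sqrt h\|v\|_2$.
For $C_2\ge C_p$, Assumption~\ref{a:dep} holds.
Lemma~\ref{l:reduce} applies with $\Lambda=aT/h\ge c\sigma K^{3/2}/\sqrt T$, which proves part (i).

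The profile $b^{(d)}$ has $k_*(1)=d$, and $\PP(b^{(d)},1)\subseteq\PP(b^{(d)},\ell)$.
This gives the first two terms in part (ii).
For the third, set $q=\min\{1,d\ell/T\}/C_2$ and $a=\sigma q^{-1/p}/2$.
Under $\Pi_0$, again set $\lambda=0$ and $\varepsilon=0$, and let each unit jump by $a$ at date $T$ independently with probability $q$.
The last $\ell$ cohorts can carry $d\sum_{g>T-\ell}N_g\ge6Nq$ jumps.
The assignment is thus feasible with probability at least $19/20$.
Under $\Pi_1$, there are no effects, $\lambda_t=aq\1\{t=T\}$, and the only error is the centered jump at date $T$.
Its $L^p$ norm is at most $2aq^{1/p}=\sigma$.
The laws coincide, and $\Lambda=\sigma q^{1-1/p}/2$.
\end{proof}

\subsection{The Gaussian lower bound}

Gaussian errors cannot absorb the jumps.
We instead construct jumps that imitate a trend at all frequencies that the errors transmit.
The following lemma turns agreement at those frequencies into a total variation bound with no dependence on dimension.
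It uses the classical representation of a characteristic function as an autocorrelation.

\begin{lemma}\label{l:band}
Let $\mathcal U\subset\mathbb R^T$ be closed, convex, and symmetric, and let $\zeta=\Pr\{\mathcal N(0,I_T)\notin\mathcal U\}<1$.
There is a law $Q$, within $\sqrt\zeta$ of $\mathcal N(0,I_T)$ in total variation, whose characteristic function vanishes outside $\mathcal U$.
\end{lemma}

\begin{proof}
Let $f$ be the square root of the standard normal density, and let $\widehat f$ be its unitary Fourier transform.
Then $\widehat f^{\,2}$ is the density of $\mathcal N(0,I_T/4)$, which gives $\mathcal U/2$ probability $1-\zeta$.
Define $g$ by $\widehat g=\widehat f\,\1_{\mathcal U/2}/\sqrt{1-\zeta}$.
The function $g$ is real because $\widehat g$ is real and even.
By Plancherel's theorem, $\|g\|_2=1$ and $\langle f,g\rangle=\sqrt{1-\zeta}$.
Let $Q$ have density $g^2$.
Its characteristic function is the autocorrelation of $\widehat g$, which vanishes outside $\mathcal U/2-\mathcal U/2=\mathcal U$.
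Finally,
\[
\tfrac12\int|f^2-g^2|\le\tfrac12\|f-g\|_2\|f+g\|_2=\sqrt{1-\langle f,g\rangle^2}=\sqrt\zeta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:minimax}(iii)]
Rescale so that $\sigma=1$, and let all $\varepsilon_{it}$ be independent standard normal variables.
Take $L=\log n$ and $\omega=\sqrt{8hL}$.

\emph{Jumps that imitate a trend.}
Fix an odd, $2\pi$-periodic, infinitely differentiable function $\chi$ with $\chi(v)=v$ on $[-2,2]$.
Write $\chi(v)=\sum_{q\ge1}\chi_q\sin(qv)$, and let the signed measure $\nu$ put mass $\pm\chi_q/2$ at $\pm q$.
Then $|\nu|$ is finite, has finite moments of all orders, and
\[
\int(e^{\ii vx}-1)\,\nu(dx)=\ii v\quad\text{for }|v|\le2.
\]
This is a smooth version of the Riesz interpolation formula.
Let $\nu=\nu_+-\nu_-$ be the Jordan decomposition, and let $W^\pm$ be compound Poisson with L\'evy measure $\nu_\pm/h$.
Then
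\begin{equation}\label{eq:mimic}
\E[e^{\ii vW^+}]=e^{\ii v/h}\,\E[e^{\ii vW^-}]\quad\text{for }|v|\le2.
\end{equation}
Let $Z$ have density proportional to $\{\sin(x/6)/x\}^6$.
It has four finite moments, and its characteristic function vanishes outside $[-1,1]$.
With independent copies of these variables, set
\[
J_{it}^\pm=\omega^{-1}\big(W_{it}^\pm+Z_{it}\1\{t\equiv i\bmod h\}\big).
\]
The prior $\Pi_0$ uses $J^+$ and $\lambda=0$.
The prior $\Pi_1$ uses $J^-$ and $\lambda_t=t/(h\omega)$.
Thus
\[
\Lambda=T/(h\omega)\ge cK^{3/2}/\sqrt{TL}.
\]

\emph{The marginal laws are close.}
Let $\mathcal U$ be the set of $u\in\mathbb R^T$ whose sum over every interval of at most $h$ dates lies in $[-\omega,\omega]$.
A union bound gives $\zeta\le2T^2e^{-\omega^2/(2h)}\le2n^{-3}$.

Fix a unit $i$ and $u\in\mathcal U$.
Put $U_t=\sum_{s\ge t}u_s$ and $U_{T+1}=0$.
The characteristic function of $(\lambda_t+\theta_{it})_{t=1}^T$ at $u$ is
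\[
\prod_{t=1}^T\E\big[\exp\{\ii U_t(\Delta\lambda_t+J_{it})\}\big].
\]
Suppose $|U_t|>\omega$ at some date $t\equiv i\bmod h$.
The factor from $Z_{it}$ then makes the product zero under both priors.
Otherwise, every date $t$ has a $t'\in[t,t+h]$ that is either congruent to $i$ or equal to $T+1$.
In that case $|U_t|\le|U_{t'}|+|\sum_{t\le s<t'}u_s|\le2\omega$.
By \eqref{eq:mimic} with $v=U_t/\omega$, the factors under the two priors agree at every date.

The two characteristic functions therefore agree on $\mathcal U$.
If $(\varepsilon_{i1},\dots,\varepsilon_{iT})$ had the law $Q$ of Lemma~\ref{l:band}, the outcome path of unit $i$ would have the same law under both priors.
The baseline outcome is independent of the rest of the path, and the paths are independent across units.
The actual marginal laws are hence within $2N\sqrt{2n^{-3}}$ in total variation.
This is at most $1/10$ for large $n$.

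\emph{The priors concentrate on the class.}
Under either prior, let $R_{it}=\1\{J_{it}\ne0\}+\omega|J_{it}|$ and $\mu=N/h$.
We have $\mu\ge\sqrt n/(2C_2)\ge1$ for large $n$.
At each date, at most $2\mu$ units receive a term $Z_{it}$.
Also, $\Pr(W^\pm\ne0)$ and $\E|W^\pm|^q$ are at most $C/h$ for $q=1,2,4$.
Hence $\sum_i\E R_{it}^q\le C_3\mu$ for these $q$, with an absolute constant $C_3$.
By independence, the fourth central moment of $\sum_iR_{it}$ is at most $C\mu^2$.
Therefore
\[
\Pr\Big\{\sum_iR_{it}>(C_3+1)\mu\text{ for some }t\Big\}\le CT/\mu^2\le1/20
\]
for large $n$.
Choose $C_2\ge(C_3+1)(1+C_0)/c_0$, so that $(C_3+1)\mu\le KN_t$.
Outside the displayed event, date $t$ has at most $KN_t$ jumps, with total absolute size at most $KN_t/\omega$.

Deal these jumps to the members of cohort $t$ in rounds, in decreasing order of absolute size.
Each adopter receives at most $K$ jumps.
Every jump after an adopter's first is no larger than the average jump in the preceding round.
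Those jumps thus sum to at most $K/\omega\le K^{3/2}/\sqrt{TL}$.
Condition \eqref{eq:adm} holds, and Lemma~\ref{l:reduce} completes the proof.
\end{proof}

\subsection{The Gaussian upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:minimax}(iii)]
Let $L=\log n$, $k=k_*(L)$, and $\rho=C_0k/T$.
Construct the blocks of Section~\ref{sec:chain} from this $\rho$ with $t=T$, and use \eqref{eq:decomp} with $\ell=1$.
The terms $a_{im}$ and $w_{im}$ are nonrandom and involve at most $h_m$ cohorts.
Hence at most $\rho h_mn$ of the $a_{im}$ are nonzero, and
\[
\beta_m\equiv\frac1n\sum_{i\in\CC}|w_{im}|\le\frac{\rho h_mb(k)}{k}\le\rho h_m\,\sigma\sqrt{\frac{k}{TL}}.
\]
For fixed $m$, the $e_{im}$ are independent centered normal variables with a common variance $\varsigma_m^2\le s_m^2$.
Let $\bar\omega_m=\sqrt{L/8}/s_m$.
By \eqref{eq:sm} and $kh_m/T\le\rho h_m\le1/8$, we have $\bar\omega_m\beta_m\le\rho h_m/16$.

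We refine a pilot estimate of $\mu_m$ by the standard device of doubling frequencies.
Start from $\widehat\mu=\TM_{\lfloor n/4\rfloor}\{X_{im}:i\in\CC\}$.
Let $q\ge0$ be the smallest integer with $2^{-q}\bar\omega_m\le1/(4s_m)$.
For $\omega=2^{-q}\bar\omega_m,2^{-q+1}\bar\omega_m,\dots,\bar\omega_m$ in turn, replace $\widehat\mu$ by
\[
\widehat\mu+\omega^{-1}\Arg\{e^{-\ii\omega\widehat\mu}\,\widehat\varphi_m(\omega)\},\qquad
\widehat\varphi_m(\omega)=\frac1n\sum_{i\in\CC}e^{\ii\omega X_{im}},
\]
where $\Arg$ is the principal argument.
Call the final value $\widehat\mu_m$.

Consider the event on which $n^{-1}\sum_{i\in\CC}|e_{im}|\le s_m$ and $|\widehat\varphi_m(\omega)-\E\widehat\varphi_m(\omega)|\le n^{-7/16}$ for all $m$ and all frequencies used.
Each inequality of the first kind fails with probability at most $25/n$, by Chebyshev's inequality and $\E|e_{im}|\le0.8s_m$.
Each of the second kind fails with probability at most $4\exp(-n^{1/8}/4)$, by Hoeffding's inequality.
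There are $M\le\sqrt n$ indices and $O(\log\log n)$ frequencies for each.
The event thus has probability at least $19/20$ for large $n$.

On this event, Lemma~\ref{l:trim} with $z=0$ bounds the pilot error by $5s_m+2\beta_m\le6s_m$.
Because $e^{\omega^2\varsigma_m^2/2}\le n^{1/16}$, each frequency used satisfies
\[
\widehat\varphi_m(\omega)=e^{\ii\omega\mu_m-\omega^2\varsigma_m^2/2}(1+y),\qquad
|y|\le2\rho h_m+\omega\beta_m+n^{-3/8}\le3\rho h_m+n^{-3/8}\le\tfrac12 .
\]
Thus $|\Arg(1+y)|\le\min\{\pi/6,2|y|\}$.
If $\omega|\widehat\mu-\mu_m|\le\pi/2$ before an update, the error after it is exactly $\Arg(1+y)/\omega$.
The same inequality then holds at frequency $2\omega$.
It holds at the first frequency because $6/4\le\pi/2$.
By induction, $|\widehat\mu_m-\mu_m|\le2(3\rho h_m+n^{-3/8})/\bar\omega_m$.
Lemma~\ref{l:sums} with $\gamma=1$ and the inequality $n^{-3/8}\le T^{-1/2}$ give
\[
\Big|\sum_m\widehat\mu_m-\lambda_T\Big|\le\frac{C\sigma}{\sqrt L}\big(\rho^{1/2}+T\rho^{3/2}+n^{-3/8}\big)\le\frac{C'\sigma k^{3/2}}{\sqrt{TL}}.
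\]
By \eqref{eq:account}, the estimator $\bar Y_{A,T}-\bar Y_{A,0}-\sum_m\widehat\mu_m$ has the additional error $\bar\varepsilon_{A,T}-\bar\varepsilon_{A,0}$.
This is at most $7\sigma/\sqrt{|A|}$ in absolute value with probability at least $19/20$.
\end{proof}

\subsection{The consistency thresholds}

\begin{proof}[Proof of Corollary~\ref{c:iff}]
For sufficiency, use \eqref{eq:adapt} and \eqref{eq:VB}.
The failure probability vanishes because $\bar N\ge\log_2(20T)\to\infty$, and $\widetilde\tau_A(T)$ is uniformly consistent.
In part (i), take a power of two $k\in[d,2d)$.
In part (ii), let $k\to\infty$ through powers of two, slowly enough that $k^3=o(T)$ and $k\ell=o(T)$.

Uniform consistency implies $\mathcal R\to0$.
Necessity in part (i) then follows from the capped lower bound in Theorem~\ref{t:minimax}(ii).
In part (ii), $\PP(b,\ell)$ contains $\PP(b^{(1)},\ell)$, so $\ell=o(T)$ is necessary.
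It also contains $\PP(b,1)$.
By the capped lower bound in Theorem~\ref{t:minimax}(i) and the definition of $k_*(1)$, the minimax error over that class is at least $c\min\{\inf_kb(k),\sigma T\}$.
Hence $\inf_kb(k)=0$.
\end{proof}

\end{document}
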